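\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Abb{{\mathbb A}}
\def\Bb{{\mathbb B}}
\def\Fbb{{\mathbb F}}
\def\Gm{{\mathbb G}_m}
\def\Lbb{{\mathbb L}}
\def\Pbb{{\mathbb P}}
\def\Qbb{{\mathbb Q}}
\def\Sbb{{\mathbb S}}
\def\Tbb{{\mathbb T}}
\def\Ubb{{\mathbb U}}
\def\Zbb{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cV{{\mathcal V}}
\def\cZ{{\mathcal Z}}

\title{Log-concavity for motives of melonic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

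\begin{document}

\begin{abstract}
We prove the conjecture of Aluffi, Marcolli, and Qaisar that the Grothendieck class of every
melonic graph is a log-concave polynomial in the class of $\cM_{0,4}$. We also identify the
geometry behind it: the coefficients of the class of the projective graph hypersurface complement
are mixed intersection numbers of globally generated line bundles on an explicit projective
variety. The identification is made in positive characteristic, where Frobenius provides a section
of a vector bundle whose zeros correspond to the rational points of the complement. Log-concavity
holds for each torus stratum of the complement, and for all edge-weighted sums of strata. In this
stronger form it characterizes the graphs with no $K_4$ minor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we express the coefficients of the Grothendieck classes of melonic graphs as
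intersection numbers, and we deduce that they are log-concave. This settles the conjecture
formulated by Aluffi, Marcolli, and Qaisar in \cite{AMQ}.

\smallskip

Melonic graphs give the leading terms in the large $N$ expansion of tensor models (\cite{BGRR},
\cite{KT}), and the complement of the graph hypersurface is the natural domain for the parametric
form of a massless Feynman integral. For arbitrary graphs these complements are extremely
complicated: by \cite{BB}, their classes generate a localization of the Grothendieck ring of
varieties. For melonic graphs the classes are polynomials in the Lefschetz class, and one can ask
what structure these polynomials have in common.

\subsection{The log-concavity conjecture}

Let $G$ be a connected graph with $n\ge 1$ edges. Its Kirchhoff--Symanzik polynomial
$\sum_T\prod_{e\notin T}t_e$, where $T$ ranges over the spanning trees, defines hypersurfaces
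$X_G\subset\Pbb^{n-1}$ and $\hat X_G\subset\Abb^n$. The {\em Grothendieck class\/} of $G$ is
\[
\Ubb(G)=[\Abb^n\smallsetminus\hat X_G]\in K_0(\cV_\Qbb).
\]
We write $\Lbb=[\Abb^1]$, $\Tbb=[\Gm]=\Lbb-1$, and $\Sbb=[\cM_{0,4}]=\Lbb-2$, where
$\cM_{0,4}=\Pbb^1\smallsetminus\{0,1,\infty\}$. We call a polynomial $\sum p_j\Sbb^j$
{\em log-concave\/} if its coefficients are nonnegative, have no internal zeros, and satisfy
$p_{j-1}p_{j+1}\le p_j^2$ for all $j$.

\smallskip

It is shown in \cite{AMQ}, using the multiple-edge formulas of \cite{AM11}, that the class of a
melonic graph is a polynomial in $\Sbb$ with nonnegative coefficients. The authors conjectured
that these coefficients form a log-concave sequence, and checked this for graphs with at most $13$
edges. Chen \cite{Chen} proved the conjecture for two infinite families, the banana graphs and the
clasped necklaces. We prove it in general.

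\begin{thm}\label{thm:conj}
Let $G$ be a connected graph with $n\ge1$ edges and no $K_4$ minor; for example, a melonic or
melon-tadpole graph. Then $[\Pbb^{n-1}\smallsetminus X_G]$ and $\Ubb(G)$ are log-concave
polynomials in $\Sbb$.
\end{thm}

This is a special case of Theorem~\ref{thm:main}, in which each edge variable ranges over an
arbitrarily weighted combination of the three torus orbits in $\Pbb^1$. The inequalities in that
theorem are attained by arbitrarily large graphs, and they fail for every graph with a $K_4$ minor.

\smallskip

A related conjecture on the classes of the spaces $\overline{\cM}_{0,n}$, studied in \cite{ACM},
was recently proved by B\'erczi and Kiem \cite{BK} by showing that the relevant polynomials are
real-rooted. That route is not available here: by \cite{Chen}, the classes of banana graphs need
not even be ultra-log-concave.

\subsection{Intersection numbers and Frobenius}

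The authors of \cite{AMQ} asked for a geometric reason for positivity in $\Sbb$, and suggested that
log-concavity should come from relations of Hodge type. Our proof confirms this. To a melonic
graph we attach an irreducible projective variety $Z$ of dimension $4n+1$, with nef classes
$\alpha$, $\beta$, and $\delta_e$ for each edge $e$, such that
\begin{equation}\label{eq:intro}
[\Pbb^{n-1}\smallsetminus X_G]=\sum_{j=0}^{3n}\Sbb^j\int_Z\alpha^{j+1}\beta^{3n-j}\prod_e\delta_e .
\end{equation}
Log-concavity is then an instance of the Khovanskii--Teissier inequalities, that is, of the Hodge
index theorem. This way of using the inequalities is due to Huh \cite{Huh} and Huh--Katz
\cite{HK}, who applied it to characteristic polynomials of matroids. The new work is in
constructing $Z$ and proving \eqref{eq:intro}.

\smallskip

We prove \eqref{eq:intro} by counting points, in the spirit of the classical description of
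$\Fbb_q$-points as an intersection with the graph of Frobenius. View $G$ as an electrical network,
with a voltage $V_e$ and a current $I_e$ on each edge. The edge obeys Ohm's law for some resistance
in $\Fbb_q^*$ exactly when $V_e^{q-1}-I_e^{q-1}=0$. For a melonic graph, the identity
$(A+B)^q=A^q+B^q$ lets us write these $n$ forms as combinations of linear forms that {\em do not
depend on $q$,\/} with coefficients of degree $q-2$. We treat the coefficients as new variables.
This gives a variety $Z$ independent of $q$, and $q$ enters only through a map of projective spaces
given by forms of degree $q-2$. This is the origin of the variable $\Sbb=\Lbb-2$.

\subsection{Summary of the paper}

In \S\ref{sec:graphs} we describe melonic graphs by binary trees and recall Kirchhoff's laws in
this language. In \S\ref{sec:classes} we decompose the hypersurface complement into products of
copies of $\Gm$ and $\cM_{0,4}$, construct the variety $Z$, state the intersection formula
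(Theorem~\ref{thm:int}), and derive log-concavity from it. In \S\ref{sec:comp} we work out
examples, which illustrate the formula and show that the results are sharp. The intersection
formula is proved in \S\ref{sec:proofs}.

\section{Melonic graphs}\label{sec:graphs}

\subsection{Melonic graphs and binary trees}

Graphs are finite and connected, with at least one edge; loops and multiple edges are allowed. An
{\em $m$-banana\/} consists of $m$ parallel edges. Following \cite{AMQ}, a graph is {\em melonic\/}
if it arises from a single edge by repeatedly replacing an edge with a string of bananas.
Subdividing an edge and doubling an edge are replacements of this kind, and they generate all the
others. Thus the melonic graphs are the two-terminal series-parallel graphs, the terminals being
the ends of the initial edge.

\smallskip

We record the construction of a melonic graph $G$ by a rooted binary tree, with root $r$. The
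leaves are the elements of the edge set $E$, and $n=|E|$. Each of the $n-1$ internal nodes $u$ has
two children $u'$, $u''$, and is marked either {\em series\/} or {\em parallel.\/} Every node $u$
determines a two-terminal graph $G_u$. For a leaf this is a single edge, and for an internal node
it is the series or parallel connection of $G_{u'}$ and $G_{u''}$. Finally, $G=G_r$.

\subsection{Kirchhoff--Symanzik polynomials}

We let each edge variable range over the projective line, $t_e=a_e/b_e=(a_e:b_e)\in\Pbb^1$. For any
graph $G$, set
\[
\Psi_G=\sum_T\ \prod_{e\notin T}a_e\prod_{e\in T}b_e ,
\]
the sum being over spanning trees. Setting all $b_e=1$ recovers the equation of $X_G$.

\begin{lemma}\label{lem:reduce}
Let $G$ be a graph with no $K_4$ minor. There is a melonic graph $\tilde G$, with edge set
$E\sqcup F$, such that $\Psi_G$ is obtained from $\Psi_{\tilde G}$ by setting $(a_f,b_f)=(0,1)$ for
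all $f\in F$.
\end{lemma}

\begin{proof}
The polynomial $\Psi_G$ is the product of the polynomials of the blocks of $G$. A block with no
$K_4$ minor is either a loop or a two-terminal series-parallel graph \cite{Duf}. Replace each loop
$e$ by a $2$-banana $\{e,f\}$, whose polynomial $a_eb_f+b_ea_f$ specializes to $a_e$. Then connect
all the blocks in series.
\end{proof}

Now let $G$ be melonic. Write $\Psi_u=\Psi_{G_u}$, and let $\Phi_u$ be the polynomial of the graph
obtained from $G_u$ by identifying its terminals. For a leaf, $(\Phi_e,\Psi_e)=(a_e,b_e)$. Sorting
spanning trees gives
\begin{equation}\label{eq:sp}
(\Phi_u,\Psi_u)=
\begin{cases}
(\Phi_{u'}\Psi_{u''}+\Psi_{u'}\Phi_{u''},\ \Psi_{u'}\Psi_{u''}) & u\text{ series},\\
(\Phi_{u'}\Phi_{u''},\ \Phi_{u'}\Psi_{u''}+\Psi_{u'}\Phi_{u''}) & u\text{ parallel}.
\end{cases}
\end{equation}
The {\em effective resistance\/} $t_u=(\Phi_u:\Psi_u)$ is defined where
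$(\Phi_u,\Psi_u)\ne(0,0)$. By \eqref{eq:sp}, all the $t_u$ are defined where $\Psi_G\neq0$.

\subsection{Voltages and currents}

A {\em state\/} of $G_u$ assigns a pair $(V_v,I_v)$ to each node $v$ of the subtree rooted at $u$,
subject to Kirchhoff's laws:
\begin{equation}\label{eq:kirch}
\begin{aligned}
V_v&=V_{v'}+V_{v''},& I_v&=I_{v'}=I_{v''}&&\text{at a series node,}\\
V_v&=V_{v'}=V_{v''},& I_v&=I_{v'}+I_{v''}&&\text{at a parallel node.}
\end{aligned}
\end{equation}
By induction, the integral states of $G_u$ form a free module of rank $|E(G_u)|+1$, on which
$(V_u,I_u)$ is a surjection onto $\Zbb^2$, and its formation commutes with base change. Let
$\Lambda$ be the module of states of $G$ with $I_r=0$. It is free of rank $n$. We fix integral
coordinates $x=(x_1,\dots,x_n)$ on $\Lambda$, and regard all $V_u$ and $I_u$ as linear forms in
$x$. Over any field, their only common zero is $x=0$.

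\smallskip

The following is a form of Kirchhoff's theorem.

\begin{lemma}\label{lem:kirch}
Let $t\in\Pbb^1(k)^E$, for a field $k$. Then $\Psi_G(t)\ne0$ if and only if the $n$ forms
$b_eV_e-a_eI_e$ are linearly independent on $\Lambda\otimes k$.
\end{lemma}

\begin{proof}
Let $K_u$ be the space of states of $G_u$ that satisfy $b_eV_e=a_eI_e$ on all edges of $G_u$, and
let $\partial=(V_u,I_u)\colon K_u\to k^2$. We show by induction that $\partial$ is an isomorphism
onto the line spanned by $(\Phi_u,\Psi_u)$ if this vector is nonzero, and that $\partial$ is not
injective otherwise. The lemma follows by taking $u=r$.

For leaves this is clear. By symmetry we may assume that $u$ is a series node. If the vector of a
child is zero, then so is the vector of $u$, and a nonzero element of the kernel for that child
extends by zero. Otherwise
\[
K_u\cong\{(s',s'')\in k^2: s'\Psi_{u'}=s''\Psi_{u''}\},\qquad
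\partial(s',s'')=(s'\Phi_{u'}+s''\Phi_{u''},\,s'\Psi_{u'}).
\]
If $\Psi_{u'}=\Psi_{u''}=0$, then $(\Phi_u,\Psi_u)=(0,0)$ and $\partial$ has a kernel. In the
remaining case $K_u$ is spanned by $(\Psi_{u''},\Psi_{u'})$, whose image is
$(\Phi_u,\Psi_u)\neq(0,0)$.
\end{proof}

\section{Grothendieck classes of melonic graphs}\label{sec:classes}

\subsection{Torus strata}

The projective line is the union of the orbits $O_0=\{0\}$, $O_*=\Gm$, and $O_\infty=\{\infty\}$.
We say that a point of $O_i$ has {\em type\/} $i$.

\begin{defin}
For a graph $G$ and a function $\sigma\colon E\to\{0,*,\infty\}$, let
\[
U_\sigma=\Big\{t\in\prod_eO_{\sigma(e)}:\Psi_G(t)\ne0\Big\}.
\]
The group $\Gm$ acts on $U_\sigma$ by scaling all the $t_e$. If $\sigma$ takes the value $*$, we
set $Y_\sigma=U_\sigma/\Gm$, so that $U_\sigma\cong\Gm\times Y_\sigma$. Otherwise we set
$Y_\sigma=\emptyset$.
\end{defin}

The nonempty $Y_\sigma$ are the complements, in the projective torus, of the hypersurfaces of minors
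of $G$. These varieties are studied systematically in \cite{DPSW}. Note that
\begin{equation}\label{eq:strata}
\Pbb^{n-1}\smallsetminus X_G=\coprod_{\sigma\colon E\to\{0,*\}}Y_\sigma .
\end{equation}

The next statement is a geometric version of the series and parallel reductions used in
\cite{Stem}, \cite{AM11}, and \cite{DPSW}. It explains the positivity found in \cite{AMQ}.

\begin{prop}\label{prop:strat}
If $G$ is melonic, then $Y_\sigma$ has a finite decomposition, defined over $\Zbb$, into locally
closed pieces isomorphic to $\Gm^a\times\cM_{0,4}^b$ for various $a,b\ge0$. In particular, there is
a polynomial $P_\sigma$ with nonnegative integer coefficients such that
\[
[Y_\sigma]=P_\sigma(\Sbb),\qquad \#Y_\sigma(\Fbb_q)=P_\sigma(q-2)\quad\text{for all }q.
\]
\end{prop}

\begin{proof}
Fix a node $u$, and prescribe a type for every node $v$ of its subtree. Consider the locus in
$(\Pbb^1)^{E(G_u)}$ where all these $t_v$ are defined and have the prescribed types. We claim that
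it is empty or isomorphic to some $\Gm^a\times\cM_{0,4}^b$, in such a way that scaling acts with
weight one on each of the first $a$ coordinates and trivially on the others, and $t_u$ is one of
the first $a$ coordinates if it has type $*$.

This is clear for a leaf. At a series node $t_u=t_{u'}+t_{u''}$, which is defined unless both
summands are $\infty$. If at most one child has type $*$, then a nonempty locus is the product of
the loci of the children, and when $t_u$ has type $*$ it equals $t_{u'}$ or $t_{u''}$. If both
children have type $*$, then the torus with coordinates $t_{u'},t_{u''}$ splits in two parts. The
part $t_u=0$ is a copy of $\Gm$, with coordinate $t_{u'}$. The part $t_u\ne0$ is
$\Gm\times\cM_{0,4}$, with coordinates $(t_u,t_{u'}/t_u)$. A parallel node is treated in the same
way, using $t_u^{-1}=t_{u'}^{-1}+t_{u''}^{-1}$ and the coordinates $(t_u,t_u/t_{u'})$. This proves
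the claim.

The variety $U_\sigma$ is a disjoint union of such loci for $u=r$. If $\sigma$ takes the value $*$,
then scaling has no fixed points, so $a\ge1$ for each locus and its quotient is
$\Gm^{a-1}\times\cM_{0,4}^b$.
\end{proof}

\subsection{The variety of a melonic graph}\label{ss:Z}

Fix a melonic graph $G$, with its binary tree, and an algebraically closed field $k$. Let $N=3n$.
Introduce $N$ variables $y=(y_1,\dots,y_N)$, which we name as follows:
\[
\lambda_u\ \ (u\text{ an internal node}),\qquad \eta_e\ \ (e\in E),\qquad \mu,\qquad
\zeta_1,\dots,\zeta_n .
\]
Let $\nu$ be one more variable, and let $Z_0=\Abb^d_k$ be the affine space with coordinates
$(x,y,\nu)$. Thus $d=n+N+1$.

Define polynomials $\nu_u$ on $Z_0$, one for each node, by $\nu_r=\nu$ and
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu_{u'}&=\nu_u+\lambda_uV_{u''},&\nu_{u''}&=\nu_u-\lambda_uV_{u'}&&\text{at a series node,}\\
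\nu_{u'}&=\nu_u+\lambda_uI_{u''},&\nu_{u''}&=\nu_u-\lambda_uI_{u'}&&\text{at a parallel node.}
\end{aligned}
\end{equation}
Each $\nu_u-\nu$ is bilinear in $x$ and $y$. Put $W_u=V_uI_u\nu_u$. From \eqref{eq:kirch} and
\eqref{eq:nu} we get
\begin{equation}\label{eq:power}
W_u=W_{u'}+W_{u''}\quad\text{at every internal node,}\qquad W_r=0 .
\end{equation}
This is a weighted version of Tellegen's theorem on the conservation of power \cite{Tel}.

\smallskip

Each of the following lists of polynomials defines a morphism from $Z_0$ to a projective space.
Here $x_0=y_0=1$, and $e$ ranges over $E$.
\begin{align*}
\cA&:\ (x_0,\dots,x_n), & \cD_{e,0}&:\ (1,V_e),\\
\cB&:\ (y_0,\dots,y_N), & \cD_{e,\infty}&:\ (1,I_e),\\
\cC&:\ \big((x_iy_j)_{0\le i\le n,\,0\le j\le N},\ \nu\big), & \cD_{e,*}&:\ (y_0,\dots,y_N,\nu_e).
\end{align*}
Together they give a closed embedding of $Z_0$ in the product of the standard affine charts of
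these projective spaces.

\begin{defin}
Let $Z$ be the closure of $Z_0$ in this product of projective spaces. We denote by $\cA$, $\cB$,
$\cC$, $\cD_{e,i}$ the pull-backs of $\cO(1)$ from the corresponding factors, and by $\alpha$,
$\beta$, $\gamma$, $\delta_{e,i}$ their first Chern classes.
\end{defin}

Thus $Z$ is an irreducible projective variety of dimension $d$, containing $Z_0$ as an open subset.
Each of these line bundles is the subsheaf of the sheaf of rational functions generated by its
list. In particular it is globally generated, hence nef.

\begin{thm}\label{thm:int}
For every melonic graph $G$, every algebraically closed field $k$, and every
$\sigma\colon E\to\{0,*,\infty\}$,
\[
P_\sigma(\Sbb)=\sum_{j=0}^N\Sbb^j\int_Z\alpha^{j+1}\beta^{N-j}\prod_{e\in E}\delta_{e,\sigma(e)} .
\]
\end{thm}

We will prove Theorem~\ref{thm:int} in \S\ref{sec:proofs}. Summing over the strata in
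\eqref{eq:strata} gives \eqref{eq:intro}, with $\delta_e=\delta_{e,0}+\delta_{e,*}$.

\subsection{Log-concavity}

We use the Khovanskii--Teissier inequality in the following form \cite[\S1.6]{Laz}. If
$\alpha,\beta,\epsilon_1,\dots,\epsilon_{d-2}$ are nef real divisor classes on an irreducible
complex projective variety of dimension $d$, and $\Omega=\epsilon_1\cdots\epsilon_{d-2}$, then
\begin{equation}\label{eq:KT}
\Big(\int\alpha^2\,\Omega\Big)\Big(\int\beta^2\,\Omega\Big)\le\Big(\int\alpha\beta\,\Omega\Big)^2 .
\end{equation}

\begin{thm}\label{thm:main}
For a graph $G$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $G$ has no $K_4$ minor.
\item[(b)] Each class $[Y_\sigma]$ is a log-concave polynomial in $\Sbb$.
\item[(c)] Each class $[Y_\sigma]$ is a polynomial in $\Sbb$, and for all real weights
$w_{e,0},w_{e,*},w_{e,\infty}\ge0$ the polynomial
\begin{equation}\label{eq:weighted}
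\sum_{\sigma\colon E\to\{0,*,\infty\}}\Big(\prod_{e\in E}w_{e,\sigma(e)}\Big)[Y_\sigma]
\end{equation}
is log-concave.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (b). We will see in \S\ref{ss:K4} that (b) implies (a).

Assume (a). By Lemma~\ref{lem:reduce} we may suppose that $G$ is melonic, after giving each edge
$f\in F$ the weights $w_{f,0}=1$, $w_{f,*}=w_{f,\infty}=0$. Take $k=\mathbb C$, and consider the
nef classes $\delta_e=\sum_iw_{e,i}\delta_{e,i}$. By Theorem~\ref{thm:int}, the coefficients of
\eqref{eq:weighted} are
\[
p_j=\int_Z\alpha^{j+1}\beta^{N-j}\prod_e\delta_e,\qquad 0\le j\le N .
\]
Add a small positive multiple of an ample class to $\alpha$, $\beta$, and each $\delta_e$. The
perturbed numbers are positive, and by \eqref{eq:KT} they form a log-concave sequence. They
therefore satisfy $p_ip_l\le p_{i+1}p_{l-1}$ whenever $l\ge i+2$. These inequalities persist in the
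limit. They give log-concavity for $l=i+2$, and they exclude internal zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
By \eqref{eq:strata}, the class $[\Pbb^{n-1}\smallsetminus X_G]$ is the case $w_{e,0}=w_{e,*}=1$,
$w_{e,\infty}=0$ of \eqref{eq:weighted}. If $G$ is a tree, then $\Ubb(G)=(\Sbb+2)^n$. Otherwise
$\Ubb(G)=(\Sbb+1)\,[\Pbb^{n-1}\smallsetminus X_G]$. In both cases $\Ubb(G)$ is a product of
log-concave polynomials, hence log-concave \cite[Proposition~2]{Stan}.
\end{proof}

\begin{remark}
Other weights give other natural classes. The choice $w_{e,*}=w_{e,\infty}=1$, $w_{e,0}=0$ gives the
complement of the dual hypersurface $\sum_T\prod_{e\in T}b_e=0$, defined by the reduced Laplacian
determinant. The choice $w_{e,i}=1$ gives the complement of $\Psi_G=0$ in $(\Pbb^1)^E$, modulo
scaling and with the fixed points removed. Both are log-concave when $G$ has no $K_4$ minor.
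\end{remark}

\section{Explicit computations}\label{sec:comp}

In this section $Y^\circ$ denotes the open stratum, for which $\sigma(e)=*$ on all edges.

\subsection{Banana graphs}

For the $m$-banana, the computation in \cite{AM09} gives
\[
[Y^\circ]=f_m:=\frac{\Tbb^m-(-1)^m}{\Tbb+1},\qquad \Ubb(G)=\Bb_m:=m\Tbb^{m-1}+\Tbb f_m .
\]
In this case there is a simpler model for Theorem~\ref{thm:int}. If $h$ is the hyperplane class of
$\Pbb^{m-1}$, then the globally generated bundle $\Omega^1(2)$ has Chern class $(1+h)^m/(1+2h)$, and
\[
f_m=\sum_{j=0}^{m-1}\Sbb^j\int_{\Pbb^{m-1}}h^j\,c_{m-1-j}\big(\Omega^1(2)\big).
\]
Sections of $\Omega^1(2)$ are given by alternating matrices. The rule \eqref{eq:nu} places an
alternating $2\times2$ matrix at each internal node of the tree.

\smallskip

These graphs show that our results are sharp in two respects. First, for odd $m\ge3$,
\[
f_m=1+\tfrac{m-1}2\,\Sbb+\big(\tfrac{m-1}2\big)^2\,\Sbb^2+\cdots,
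\]
as observed in \cite{Chen}. So equality occurs in Theorem~\ref{thm:main} for arbitrarily large
graphs.

Second, $\Sbb=\Lbb-2$ cannot be replaced by $\Lbb-c$ for any real $c<2$, even if we only ask for
nonnegative coefficients. Increasing $c$ preserves nonnegativity, so assume $1<c<2$. As
$m\to\infty$ through odd values, the polynomials $\Bb_m$ converge to $\Tbb/(\Tbb+1)$ locally
uniformly on the disk $|\Tbb|<1$. The second derivative of the limit at $\Tbb=c-1$ is negative.
Hence the coefficient of $(\Lbb-c)^2$ in $\Bb_m$ is negative for large odd $m$.

\subsection{A triangle with a double edge}

Let $u$ be the series connection of edges $1,2$, let $v$ be the parallel connection of edges $3,4$,
and let $r$ be the parallel connection of $u$ and $v$. The decomposition of
Proposition~\ref{prop:strat} gives
\[
[Y^\circ]=\Sbb^3+\Sbb\Tbb+\Tbb^2=1+3\Sbb+2\Sbb^2+\Sbb^3 .
\]
To compare this with Theorem~\ref{thm:int}, use the coordinates
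$(x_1,x_2,x_3,x_4)=(V_r,I_v,V_2,I_4)$. Up to a linear change of the variables $\eta_e$, general
sections of the bundles $\cD_{e,*}$ are given by $\nu_e-\eta_e$. Eliminating $\nu$ and homogenizing,
we obtain three equations in $\Pbb^4\times\Pbb^N$:
\[
\lambda_ux_1=(\eta_1-\eta_2)x_0,\quad \lambda_vx_2=(\eta_3-\eta_4)x_0,\quad
\lambda_ux_3-\lambda_vx_4=(\eta_1-\eta_3)x_0 .
\]
This complete intersection has class $(\alpha+\beta)^3$. It has one component at infinity,
$x_0=\lambda_u=\lambda_v=0$, which is reduced and has class $\alpha\beta^2$. The remaining component
has class $\alpha^3+3\alpha^2\beta+2\alpha\beta^2+\beta^3$, and we recover the sequence $1,3,2,1$.

\subsection{The complete graph on four vertices}\label{ss:K4}

We count the points of $Y^\circ$ for $K_4$, working in the chart $a_e=1$. For a connected spanning
subgraph $H$, let $g(H)$ be the number of $b\in\Fbb_q^{E(H)}$ at which $\sum_T\prod_{e\in T}b_e$ is
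nonzero, where $T$ ranges over the spanning trees of $H$.
\[
\begin{array}{l|c|l}
H&\text{number of copies}&g(H)\\ \hline
K_4&1&q^2(q-1)(q^3-1)\\
K_4\text{ minus an edge}&6&q^2(q-1)^2(q+1)\\
4\text{-cycle}&3&q(q-1)(q^2-2)\\
\text{triangle with a pendant edge}&12&q^2(q-1)^2\\
\text{tree}&16&(q-1)^3
\end{array}
\]
By the matrix-tree theorem, the first row counts invertible symmetric $3\times3$ matrices
\cite{MacW}, and the second counts those that are tridiagonal. The third row is the value of
$\Bb_4$ at $\Tbb=q-1$. The fourth is $q-1$ times the number of invertible symmetric $2\times2$
matrices. By inclusion-exclusion, $(q-1)\,\#Y^\circ(\Fbb_q)=\sum_H(-1)^{|E(H)|}g(H)$. Hence, with
$s=q-2$,
\begin{align*}
\#Y^\circ(\Fbb_q)&=q^5-6q^4+15q^3-23q^2+26q-16\\
&=s^5+4s^4+7s^3+3s^2+2s .
\end{align*}
An identity in $K_0(\cV_\Qbb)$ implies the corresponding identity of point counts in all but
finitely many characteristics. Since $3^2<7\cdot2$, the class $[Y^\circ]$ is not a log-concave
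polynomial in $\Sbb$.

\smallskip

Now let $G$ be any graph with a $K_4$ minor. Since $G$ is connected, its vertices can be partitioned
into four connected, pairwise adjacent sets. Let $\sigma$ be $0$ on a spanning tree of each set, $*$
on one edge between each pair of sets, and $\infty$ on all other edges. Then $Y_\sigma$ is the open
stratum of $K_4$. This proves that (b) implies (a) in Theorem~\ref{thm:main}.

\smallskip

This converse is a statement about the strata. The class $\Ubb(G)$ itself may be log-concave for a
graph with a $K_4$ minor, and we make no claim about when this happens.

\section{Proofs}\label{sec:proofs}

It remains to prove Theorem~\ref{thm:int}. We keep the notation of \S\ref{ss:Z}, and fix $\sigma$.

\subsection{Arcs}\label{ss:arcs}

Let $K=k((\varepsilon))$, with its usual absolute value. Since $Z$ is irreducible, every
$\xi\in Z(k)$ lies on an irreducible curve that meets $Z_0$. Normalizing and completing this curve,
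we obtain a point $(x,y,\nu)\in Z_0(K)$ that specializes to $\xi$. We call it an {\em arc\/} through
$\xi$, and we write
\[
\|x\|=\max_{0\le i\le n}|x_i|\ge1,\qquad \|y\|=\max_{0\le j\le N}|y_j|\ge1 .
\]
The following facts are immediate from the definition of $Z$.
\begin{itemize}
\item The point $\xi$ lies in $Z_0$ if and only if $\|x\|=\|y\|=1$ and $|\nu|\le1$.
\item Let $f$ be a linear combination of the members $f_0,\dots,f_m$ of one of our lists. Then $f$
vanishes at $\xi$, as a section of the corresponding line bundle, if and only if
$|f|<\max_j|f_j|$ on the arc.
\end{itemize}

\begin{lemma}\label{lem:gamma}
For every edge $e$, we have $\gamma\,\delta_{e,*}=(\alpha+\beta)\,\delta_{e,*}$.
\end{lemma}

\begin{proof}
The inclusion $\cA\otimes\cB\subset\cC$ is a section of $\cC\otimes\cA^{-1}\otimes\cB^{-1}$. It
vanishes at $\xi$ exactly when $|\nu|>\|x\|\,\|y\|$ on an arc through $\xi$. In that case
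$|\nu_e|=|\nu|>\|y\|$, because $\nu_e-\nu$ is bilinear in $x$ and $y$. So the section $\nu_e$ of
$\cD_{e,*}$ does not vanish at $\xi$. Thus the bundle
$(\cC\otimes\cA^{-1}\otimes\cB^{-1})\oplus\cD_{e,*}$ has a nowhere vanishing section, and its second
Chern class is zero.
\end{proof}

\subsection{The Frobenius section}

Until the last paragraph of the proof, $k$ has characteristic $p>0$ and $q>2$ is a power of $p$. Put
\[
\ell_{e,t}=V_e-tI_e\quad(t\in\Fbb_q),\qquad \ell_{e,\infty}=I_e .
\]
Since $k$ has infinite degree over $\Fbb_q$, we may choose constants
\[
c_{e,t}\in k\qquad(e\in E,\ t\in\Pbb^1(\Fbb_q))
\]
that are {\em linearly independent over $\Fbb_q$.\/}

Let $\kappa(A,B)=\big(A^{q-1}-(A+B)^{q-1}\big)/B$, a form of degree $q-2$. Because
$(A+B)^q=A^q+B^q$, we have both
\begin{equation}\label{eq:kappa}
A^{q-1}=(A+B)^{q-1}+B\,\kappa(A,B),\qquad B^{q-1}=(A+B)^{q-1}-A\,\kappa(A,B).
\end{equation}
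For each edge, define a form $g_e(x_0,x)$ of degree $q-2$ by
\begin{equation}\label{eq:g}
x_0\,g_e=V_e^{q-1}-I_e^{q-1}-\prod_{t\in\Fbb_q^*}(\ell_{e,t}-c_{e,t}x_0).
\end{equation}
This makes sense since $\prod_{t\in\Fbb_q^*}\ell_{e,t}=V_e^{q-1}-I_e^{q-1}$. Now define
$\phi\colon\Pbb^n\to\Pbb^N$ by the following forms of degree $q-2$ in $(x_0,x)$:
\begin{gather*}
y_0=x_0^{q-2},\qquad \zeta_i=x_i^{q-2},\qquad \mu=V_r^{q-2},\qquad \eta_e=g_e,\\
\lambda_u=\kappa(V_{u'},V_{u''})\ \ (u\text{ series}),\qquad
\lambda_u=-\kappa(I_{u'},I_{u''})\ \ (u\text{ parallel}).
\end{gather*}
The forms $y_0,\zeta_1,\dots,\zeta_n$ have no common zero, so $\phi$ is a morphism. We also write
$\phi(x_0,x)$ for the vector of these forms.

By \eqref{eq:nu} and \eqref{eq:kappa}, induction from the root shows the following. If the
$\lambda_u$ take these values and $\nu=V_r^{q-1}$, then
\begin{equation}\label{eq:frob}
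\nu_u=V_u^{q-1}-I_u^{q-1}\qquad\text{for every node }u .
\end{equation}
(At the root we use $I_r=0$.)

\smallskip

Let $\cQ$ be the pull-back to $Z$ of the quotient bundle $\cO^{N+1}/\cO(-1)$ on $\Pbb^N$. Consider
the vector bundle
\[
\cF=(\cA^{\otimes(q-2)}\otimes\cQ)\ \oplus\ \cC\ \oplus\ \bigoplus_{e\in E}\cD_{e,\sigma(e)},
\]
of rank $N+1+n=d$. We define a section $s$ of $\cF$ as follows.
\begin{itemize}
\item Its first component is the image of the vector $\phi(x_0,x)$. The zero scheme of this
component is the preimage of the graph of $\phi$ under $Z\to\Pbb^n\times\Pbb^N$.
\item Its second component is $\nu-\mu V_r$.
\item Its component $s_e$ is $V_e-c_{e,0}$, or $\nu_e-\eta_e$, or $I_e-c_{e,\infty}$, according as
$\sigma(e)$ is $0$, $*$, or $\infty$.
\end{itemize}

\begin{prop}\label{prop:finite}
The zero scheme of $s$ in $Z_0$ is finite and reduced, and its points are in bijection with
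$U_\sigma(\Fbb_q)$.
\end{prop}

\begin{proof}
On $Z_0$ the first two components of $s$ impose $y=\phi(1,x)$ and $\nu=V_r^{q-1}$. By
\eqref{eq:g} and \eqref{eq:frob}, the zero scheme is then the subscheme of $\Abb^n$ defined by
\[
\prod_{t\in O_{\sigma(e)}(\Fbb_q)}(\ell_{e,t}(x)-c_{e,t})=0,\qquad e\in E .
\]
Let $x$ be a solution, and let $J$ be the set of pairs $(e,t)$ indexing the factors that vanish at
$x$. The forms $\ell_{e,t}$ with $(e,t)\in J$ are linearly independent. Indeed, they are defined
over $\Fbb_q$, so a nontrivial relation among them could be chosen with coefficients in $\Fbb_q$,
and evaluating it at $x$ would give a relation among the $c_{e,t}$. Hence $|J|\le n$, and $J$
contains exactly one pair $(e,t_e)$ for each edge. It follows that the Jacobian of the system is
invertible at $x$, and that $(t_e)\in U_\sigma(\Fbb_q)$ by Lemma~\ref{lem:kirch}.

Conversely, for $(t_e)\in U_\sigma(\Fbb_q)$ the linear system $\ell_{e,t_e}(x)=c_{e,t_e}$ has a
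unique solution, by the same lemma.
\end{proof}

\subsection{Absence of zeros on the boundary}

This is the main step.

\begin{prop}\label{prop:boundary}
The section $s$ has no zeros on $Z\smallsetminus Z_0$.
\end{prop}

\begin{proof}
Let $\xi$ be a zero of $s$, and choose an arc through $\xi$. Choose $R\in K$ with $|R|=\|x\|$, and
let $(\bar x_0,\bar x)\neq0$ be the residue of $(1,x)/R$. The first component of $s$ vanishes at
$\xi$. So we may choose $\rho\in K$, with $|\rho|=\|y\|$, such that the residue of $(1,y)/\rho$ is
exactly the vector $\phi(\bar x_0,\bar x)$. Write $\bar V_u=V_u(\bar x)$ and $\bar I_u=I_u(\bar x)$
for the residues of $V_u/R$ and $I_u/R$.

The vanishing of the second component means that $|\nu-\mu V_r|<\max(|\nu|,|\rho R|)$. Since
$|\mu V_r|\le|\rho R|$, this forces $\nu/(\rho R)$ to be integral, with residue $\bar V_r^{q-1}$.
Divide \eqref{eq:nu} by $\rho R$ and reduce. As in \eqref{eq:frob}, we find that for every node $u$
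\begin{equation}\label{eq:nubar}
\nu_u/(\rho R)\ \text{ is integral, with residue }\ \bar V_u^{q-1}-\bar I_u^{q-1}.
\end{equation}

If $|R|=1$, then $\bar x_0\ne0$. The residue $\bar x_0^{q-2}$ of $1/\rho$ is then nonzero, so
$|\rho|=1$ and $|\nu|\le1$. Thus $\xi\in Z_0$. We assume from now on that $|R|>1$, so that
$\bar x_0=0$ and $\bar x\ne0$, and we derive a contradiction.

\smallskip

We first show that $W_e/(\rho R^2)$ is integral for every edge $e$, and compute its residue
$\bar W_e$.

\smallskip

\noindent{\em Case $\sigma(e)=0$.\/} The vanishing of $s_e$ means that
$|V_e-c_{e,0}|<\max(1,|V_e|)$. So $V_e$ is integral, with residue $c_{e,0}$, and $\bar V_e=0$.
Writing $W_e/(\rho R^2)=V_e\cdot(I_e/R)\cdot(\nu_e/\rho R)$ and using \eqref{eq:nubar}, we get
\[
\bar W_e=-c_{e,0}\,\bar I_e^{\,q}.
\]

\noindent{\em Case $\sigma(e)=\infty$.\/} In the same way, $\bar I_e=0$ and
\[
\bar W_e=c_{e,\infty}\,\bar V_e^{\,q}.
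\]

\noindent{\em Case $\sigma(e)=*$.\/} The vanishing of $s_e$ means that
$|\nu_e-\eta_e|<\max(|\nu_e|,|\rho|)$. So $\nu_e/\rho$ is integral, with residue $g_e(0,\bar x)$,
and $\bar W_e=\bar V_e\bar I_e\,g_e(0,\bar x)$. Since $|R|>1$, \eqref{eq:nubar} gives
$\bar V_e^{q-1}=\bar I_e^{q-1}$. Hence $\bar V_e=t\bar I_e$ for some $t\in\Fbb_q^*$. By
\eqref{eq:g},
\[
g_e(0,\bar x)=\sum_{a\in\Fbb_q^*}c_{e,a}\prod_{b\in\Fbb_q^*\smallsetminus\{a\}}(\bar V_e-b\bar I_e)
=c_{e,t}\,\bar I_e^{\,q-2}\prod_{b\in\Fbb_q^*\smallsetminus\{t\}}(t-b).
\]
The product of all the nonzero elements of $\Fbb_q$ is $-1$, so
\[
\bar W_e=-c_{e,t}\,\bar I_e^{\,q}.
\]

By \eqref{eq:power}, $W_u/(\rho R^2)$ is integral for every node $u$, and the residues satisfy
$\bar W_u=\bar W_{u'}+\bar W_{u''}$ and $\bar W_r=0$.

\smallskip

Call a node $u$ {\em silent\/} if $\bar V_v=\bar I_v=0$ for all nodes $v$ of the subtree rooted at
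$u$. The formulas above show that $\bar W_u=0$ for a silent node. Let $C_u\subset k$ be the
$\Fbb_q$-span of the constants $c_{e,t}$ with $e\in E(G_u)$. By the choice of the constants,
\begin{equation}\label{eq:indep}
C_u=C_{u'}\oplus C_{u''}.
\end{equation}

\begin{claim}\label{claim}
If $u$ is not silent, then there is $\tau\in k^*$ such that
\[
(\bar V_u,\bar I_u)/\tau\in\Fbb_q^2\smallsetminus\{0\}\qquad\text{and}\qquad
\bar W_u/\tau^q\in C_u\smallsetminus\{0\}.
\]
\end{claim}

These conditions are unchanged when $\tau$ is multiplied by an element of $\Fbb_q^*$. So, when they
hold, any nonzero one of $\bar V_u,\bar I_u$ may serve as $\tau$.

For leaves, the claim is contained in the three cases above. Let $u$ be a series node that is not
silent, and assume the claim for its children. By \eqref{eq:kirch}, the children are not both
silent.

Suppose that one child is silent, say $u''$. Then $\bar I_u=\bar I_{u'}=0$,
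$\bar V_u=\bar V_{u'}$, and $\bar W_u=\bar W_{u'}$. So the claim passes from $u'$ to $u$.

Suppose that neither child is silent and that $\bar I_u\ne0$. We may take $\tau=\bar I_u$ for both
children. Then $\bar V_u/\tau\in\Fbb_q$, and $\bar W_u/\tau^q$ is the sum of a nonzero element of
$C_{u'}$ and a nonzero element of $C_{u''}$. It is nonzero by \eqref{eq:indep}.

Finally, suppose that neither child is silent and that $\bar I_u=0$. We show that this cannot
happen. For either child $v$, the claim gives $\bar V_v\ne0$ and
$\bar W_v/\bar V_v^{\,q}\in C_v\smallsetminus\{0\}$. On the arc we have
\[
I_u=I_v=\frac{W_v/(\rho R^2)}{(V_v/R)\,(\nu_v/\rho R)} .
\]
By \eqref{eq:nubar}, the denominator is a unit with residue $\bar V_v^{\,q}$. So $I_u$ itself is
integral, with residue $\bar W_v/\bar V_v^{\,q}$. This residue is a nonzero element of both $C_{u'}$
and $C_{u''}$, contradicting \eqref{eq:indep}.

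A parallel node is treated in the same way, with $V$ and $I$ exchanged. The only change is a sign in
the last case, where $V_u$ has residue $-\bar W_v/\bar I_v^{\,q}$ for both children $v$. This proves
Claim~\ref{claim}.

\smallskip

Since $\bar W_r=0$, the claim shows that the root is silent. Thus all the forms $V_u,I_u$ vanish at
$\bar x$, and $\bar x=0$. This is the desired contradiction.
\end{proof}

\subsection{Proof of the intersection formula}

Suppose first that $\sigma$ does not take the value $*$. Then $P_\sigma=0$. All the classes in the
integrals of Theorem~\ref{thm:int} are pulled back along the morphism
$Z\to\Pbb^n\times\Pbb^N\times(\Pbb^1)^{2n}$ defined by the lists that do not involve $\nu$. The
image of this morphism has dimension $d-1$, so the integrals vanish as well.

\smallskip

Now suppose that $\sigma$ takes the value $*$, and let $k$ have characteristic $p>0$. By
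Propositions~\ref{prop:finite} and~\ref{prop:boundary}, the zero scheme of $s$ consists of
$\#U_\sigma(\Fbb_q)$ reduced points, all in the smooth open set $Z_0$. Their number is the degree of
the top Chern class of $\cF$ \cite[Proposition~14.1]{Ful}. Since $c(\cQ)=(1-\beta)^{-1}$, the top
Chern class of $\cA^{\otimes(q-2)}\otimes\cQ$ is
\[
\Gamma=\sum_{j=0}^N(q-2)^j\alpha^j\beta^{N-j}.
\]
Writing $\delta_\sigma=\prod_e\delta_{e,\sigma(e)}$ and using Lemma~\ref{lem:gamma}, we obtain
\[
\#U_\sigma(\Fbb_q)=\int_Z\Gamma\,\gamma\,\delta_\sigma=\int_Z\Gamma\,(\alpha+\beta)\,\delta_\sigma .
\]
The classes $\alpha$ and $\beta$ come from $\Pbb^n$ and $\Pbb^N$, and $n\le N$. Therefore
\[
\Gamma\,\big(\beta-(q-2)\alpha\big)=\beta^{N+1}-(q-2)^{N+1}\alpha^{N+1}=0,
\]
and $\Gamma\,(\alpha+\beta)=(q-1)\,\Gamma\alpha$. On the other hand,
$\#U_\sigma(\Fbb_q)=(q-1)P_\sigma(q-2)$ by Proposition~\ref{prop:strat}. Dividing by $q-1$ gives
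\[
P_\sigma(q-2)=\sum_{j=0}^N(q-2)^j\int_Z\alpha^{j+1}\beta^{N-j}\delta_\sigma .
\]
The variety $Z$ and the integrals do not depend on $q$, and the identity holds for every power $q>2$
of $p$. It is therefore an identity of polynomials in $q-2$. This proves Theorem~\ref{thm:int} in
positive characteristic.

\smallskip

To pass to characteristic zero, note that the lists defining $Z$ have integer coefficients. Let
$\cZ$ be the closure of $\Abb^d_\Zbb$ in the corresponding product of projective spaces over $\Zbb$.
It is flat and projective over $\Zbb$, and its generic fiber is the variety $Z$ constructed over
$\Qbb$. The generic fiber of the boundary $\cZ\smallsetminus\Abb^d_\Zbb$ has dimension less than
$d$, so the same holds for its fiber at all but finitely many primes $p$. For such a prime, the
$d$-dimensional cycle of $\cZ_{\Fbb_p}$ is the variety $Z$ constructed over $\Fbb_p$. Intersection
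numbers of line bundles are constant in flat projective families, and are unchanged by extension of
the ground field. So the formula also holds in characteristic zero. This completes the proof of
Theorem~\ref{thm:int}, and with it the proofs of Theorems~\ref{thm:main} and~\ref{thm:conj}. \qed

\begin{thebibliography}{99}

\bibitem{ACM} P.~Aluffi, S.~Chen, M.~Marcolli, {\em Log concavity of the Grothendieck class of
$\overline{\mathcal M}_{0,n}$}, J. Algebraic Combin. 61 (2025), article 47.

\bibitem{AM09} P.~Aluffi, M.~Marcolli, {\em Feynman motives of banana graphs}, Commun. Number Theory
Phys. 3 (2009), 1--57.

\bibitem{AM11} P.~Aluffi, M.~Marcolli, {\em Feynman motives and deletion-contraction relations},
in ``Topology of algebraic varieties and singularities'', Contemp. Math. 538 (2011), 21--64.

\bibitem{AMQ} P.~Aluffi, M.~Marcolli, W.~Qaisar, {\em Motives of melonic graphs}, Ann. Inst. Henri
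Poincar\'e D 10 (2023), 503--554; arXiv:2007.08565.

\bibitem{BB} P.~Belkale, P.~Brosnan, {\em Matroids, motives, and a conjecture of Kontsevich}, Duke
Math. J. 116 (2003), 147--188.

\bibitem{BK} G.~B\'erczi, Y.-H.~Kiem, {\em Real-rootedness of the Poincar\'e polynomials of
$\overline{\mathcal M}_{0,n}$: an AI-assisted proof}, arXiv:2605.29151.

\bibitem{BGRR} V.~Bonzom, R.~Gurau, A.~Riello, V.~Rivasseau, {\em Critical behavior of colored
tensor models in the large $N$ limit}, Nuclear Phys. B 853 (2011), 174--195.

\bibitem{Chen} S.~Chen, {\em Log-concavity of the Grothendieck classes of banana graphs and clasped
necklaces}, arXiv:2503.16296.

\bibitem{DPSW} G.~Denham, D.~Pol, M.~Schulze, U.~Walther, {\em Graph hypersurfaces with torus action
and a conjecture of Aluffi}, Commun. Number Theory Phys. 15 (2021); arXiv:2005.02673.

\bibitem{Duf} R.~J.~Duffin, {\em Topology of series-parallel networks}, J. Math. Anal. Appl. 10
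(1965), 303--318.

\bibitem{Ful} W.~Fulton, {\em Intersection theory}, second edition, Springer, 1998.

\bibitem{Huh} J.~Huh, {\em Milnor numbers of projective hypersurfaces and the chromatic polynomial
of graphs}, J. Amer. Math. Soc. 25 (2012), 907--927.

\bibitem{HK} J.~Huh, E.~Katz, {\em Log-concavity of characteristic polynomials and the Bergman fan
of matroids}, Math. Ann. 354 (2012), 1103--1116.

\bibitem{KT} I.~R.~Klebanov, G.~Tarnopolsky, {\em Uncolored random tensors, melon diagrams, and the
Sachdev--Ye--Kitaev models}, Phys. Rev. D 95 (2017), 046004.

\bibitem{Laz} R.~Lazarsfeld, {\em Positivity in algebraic geometry, I}, Springer, 2004.

\bibitem{MacW} J.~MacWilliams, {\em Orthogonal matrices over finite fields}, Amer. Math. Monthly 76
(1969), 152--164.

\bibitem{Stan} R.~P.~Stanley, {\em Log-concave and unimodal sequences in algebra, combinatorics, and
geometry}, Ann. New York Acad. Sci. 576 (1989), 500--535.

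\bibitem{Stem} J.~R.~Stembridge, {\em Counting points on varieties over finite fields related to a
conjecture of Kontsevich}, Ann. Comb. 2 (1998), 365--385.

\bibitem{Tel} B.~D.~H.~Tellegen, {\em A general network theorem, with applications}, Philips
Research Reports 7 (1952), 259--269.

\end{thebibliography}

\end{document}
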